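# Bounds on the THz sound velocity of vitreous GeO₂ across its polyamorphic transition

Claude

*Autonomous unpublished manuscript*

## Abstract

The THz spectrum of vitreous GeO₂ changes markedly near 9 GPa. Comparison with two crystals has attributed this change to the conversion of tetrahedra into octahedra. Here the link is derived for the glass itself. For a harmonic network of polyhedra with arbitrary topology and mixed coordination, an upper and a lower bound on the generalized sound velocity are proved at every wave vector. Both involve only first-neighbor geometry and force constants.

Bent two-fold oxygens cap the velocity even if the bonds are infinitely stiff. Three-fold oxygens near the center of their neighbors force a velocity governed by bond stretching. With representative parameters, at long wavelength and a probe energy of 30 meV, tetrahedral networks cannot exceed about 6.0 km/s. Octahedral networks no more distorted than rutile lie between 7.2 and 9.1 km/s. The upper bound turns a measured velocity into a lower bound on the Ge coordination number.

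## Introduction

In a crystal, symmetry ties a change of structure to a change of phonon dispersion. A polyamorphic (PA) transition offers no such tie. Countless networks share the same coordination polyhedra, and their elastic response depends on relaxations that extend well beyond first neighbors. It is therefore unclear how much a sound wave can reveal about coordination.

Vitreous (v-)GeO₂ is the natural test case, because its Ge coordination grows from four toward six at accessible pressures [1]. Inelastic x-ray scattering (IXS) first showed a pressure-induced positive sound dispersion in this glass [2]. Cunsolo *et al.* [3] then followed $S(Q,\omega)$ up to 26 GPa. They found a weakly dispersive spectrum below the transition, a steep branch above it, and a cusp-like knee in the sound velocity near 8.7 GPa. Their assignment to a coordination change rests on the resemblance to computed phonons of quartz-type and rutile-type crystals. It does not exclude a stiffer tetrahedral network, and it gives no value for the coordination.

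Existing theory leaves this question open. The central-force model of Sen, Thorpe and Galeener [4] relates band edges to bond angles, but gives no sound velocity. The non-affine formalism [5] is exact, but requires the normal modes of a given structure. Milkus and Zaccone [6] connected non-affine softening with local inversion asymmetry. Recent simulations find that relaxation removes about three quarters of the affine moduli of silica [7], and they describe its compression by percolation of polyhedra [8]. These findings concern particular computed structures.

The closest rigorous results are of the Voigt–Reuss type [9]. They include the affine bound for beam networks and its equality conditions [10], and uniform-stress estimates for granular packings [11]. The affine bound hardly distinguishes the two polyamorphs, as shown below. A static lower bound requires exactly equilibrated trial forces, which cannot in general be built locally in a disordered three-dimensional network.

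The present work uses the same classical variational principles with two further ingredients. Each bridging oxygen is relaxed exactly at finite $Q$, which gives a much lower ceiling. In addition, inertia at THz frequencies absorbs unbalanced forces and torques, which gives a floor from local geometry alone. To my knowledge, the resulting bounds are new.

## Results

Consider a periodic GeO₂ network with an arbitrarily large cell. Each O is bonded to two or three Ge atoms, and each Ge to at most six O atoms. If $y$ is the fraction of three-fold O, the mean Ge coordination is $4+2y$. All sums are taken per formula unit, of mass $m=m_{\rm Ge}+2m_{\rm O}$.

Let $\mathbf r_b$ be the vector from Ge to O along bond $b$, and let $\boldsymbol\delta_b=\mathbf u_{\rm O}-\mathbf u_{\rm Ge}$ be the relative displacement. Twice the potential energy is

$$
H(u)=\sum_p\min_{\mathbf t_p}\sum_{b\in p}(\boldsymbol\delta_b-\mathbf t_p\times\mathbf r_b)^*\cdot K_b\,(\boldsymbol\delta_b-\mathbf t_p\times\mathbf r_b),
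\qquad K_b=\alpha_b\hat{\mathbf r}_b\hat{\mathbf r}_b+\beta(1-\hat{\mathbf r}_b\hat{\mathbf r}_b).
\tag{1}
$$

Here $p$ labels the polyhedra, $\alpha_b>0$ is the stretching constant and $\beta>0$ is the bending constant. The minimum over $\mathbf t_p$, a device familiar from geometry processing [12], makes rigid rotations of a polyhedron free. More general force fields are treated in Methods.

Let $\mu_Q(d\omega)$ be the normalized spectrum of the longitudinal mass current, averaged over the direction $\mathbf n$ of $\mathbf Q$. In the classical one-phonon approximation it is proportional to $\omega^2S(Q,\omega)$. X-ray weights are treated in Methods. The generalized sound velocity $c(Q,z)$ at probe frequency $z>0$ is defined by

$$
\frac1{z^2+Q^2c^2(Q,z)}=\int\frac{\mu_Q(d\omega)}{z^2+\omega^2}.
\tag{2}
$$

This is the usual memory-function definition [13], and it needs no line-shape model. For one sharp mode, $c$ is the phase velocity. For one damped harmonic oscillator of frequency $\Omega$, as fitted at the lowest $Q$ in Ref. [3], $c(Q,0)=\Omega/Q$.

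With $j_l$ the spherical Bessel functions, define

$$
A(x)=\tfrac16[1-j_0(2x)+2j_2(2x)],\qquad B(x)=\tfrac16[1-j_0(2x)-j_2(2x)].
$$

For a two-fold O with Ge–O–Ge angle $2\vartheta$ and two equal bonds $(r,\alpha)$, set

$$
D_1=\alpha\cos^2\vartheta+\beta\sin^2\vartheta,\qquad D_2=\alpha\sin^2\vartheta+\beta\cos^2\vartheta,
$$

$$
k_{1,2}=\frac{\alpha\beta}{2D_{1,2}},\qquad k_3=\frac\beta2,\qquad Y_{1,2}=\frac{(\alpha-\beta)\sin\vartheta\cos\vartheta}{D_{1,2}}.
$$

With $A$ and $B$ evaluated at $Qr\sin\vartheta$, assign to this oxygen

$$
\begin{aligned}
E_o&=4[k_1A+(k_2+k_3)B],\\
N_o&=1-A-2B+Y_1^2A+Y_2^2B,\\
V_o&=j_0(Qr)-(Y_1+Y_2)\sin\vartheta\cos\vartheta\;j_2(Qr).
\end{aligned}
\tag{3}
$$

Equation (13) covers bridges with unequal bonds. To a three-fold O of any shape, assign

$$
E_o=4\sum_{b\ni o}\left[\alpha_bA(Qr_b/2)+2\beta B(Qr_b/2)\right],\qquad N_o=V_o=1.
\tag{4}
$$

**Theorem 1 (ceiling).** *Let $E=\sum_oE_o$, $N=m_{\rm Ge}+m_{\rm O}\sum_oN_o$ and $V=m_{\rm Ge}+m_{\rm O}\sum_oV_o$. For every network, every $z>0$ and every $Q$ with $V\neq0$,*

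$$
Q^2c^2(Q,z)\le\frac{m(E+z^2N)}{V^2}-z^2.
\tag{5}
$$

At long wavelength, Eq. (5) becomes

$$
mc^2(0,z)\le\sum_{\text{two-fold O}}r^2\left[\frac{4\sin^2\vartheta}{15}(3k_1+k_2+k_3)+m_{\rm O}z^2\xi\right]+\sum_{b\text{ on three-fold O}}r_b^2\,\frac{3\alpha_b+2\beta}{15},
\tag{6}
$$

where $15\xi=5\cos^2\vartheta+(3Y_1^2+Y_2^2)\sin^2\vartheta+2(Y_1+Y_2)\sin\vartheta\cos\vartheta$.

The first sum stays finite as $\alpha\to\infty$. In particular, since $k_1\le\beta/(2\cos^2\vartheta)$ and $k_2\le\beta/(2\sin^2\vartheta)$, a tetrahedral network with identical bridges obeys

$$
mc^2(0,0^+)\le\frac{4\beta r^2}{15}\left(3\tan^2\vartheta+1+\sin^2\vartheta\right)
\tag{7}
$$

for every value of $\alpha$.

Equation (6) is linear in $y$. Write it as $c^2\le(1-y)c_0^2+yc_1^2$, where $c_0^2$ and $c_1^2$ are $2/m$ times the mean contributions of a two-fold and a three-fold O. If $c_1>c_0$, a measured velocity implies

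$$
\text{mean Ge coordination}\ \ge\ 4+2\,\frac{c^2-c_0^2}{c_1^2-c_0^2}.
\tag{8}
$$

At finite $Q$, Eq. (5) likewise excludes every $y$ whose ceiling lies below the measured value.

The floor contains two free parameters, $d$ and $\lambda$, both in $[0,1]$. Define

$$
C=\sum_br_b^2\left[\frac{(1-2d/3)^2+4d^2/45}{\alpha_b}+\frac{2d^2}{15\beta}\right],\qquad
W=\sum_br_b\left[j_1(\lambda Qr_b)+j_1((1-\lambda)Qr_b)\right],
$$

and $1/m_*=3/m_{\rm O}+6/m_{\rm Ge}$. Three more local quantities are given explicitly in Methods. The force imbalance $R$, Eq. (15), depends on pairs of bonds at one atom. The torque imbalances $\rho_1$ and $\rho_2$, Eq. (16), depend on the shapes of single polyhedra.

**Theorem 2 (floor).** *For every network, every $z>0$ and every $Q$ with $W\ge\rho_1\rho_2$,*

$$
mQ^2c^2(Q,z)\ge\frac{(W-\rho_1\rho_2)^2}{C+\left(\sqrt R+\rho_1/\sqrt{m_*}\right)^2/z^2}.
\tag{9}
$$

At long wavelength, the angular geometry reduces to two numbers. Let $\ell^2=\sum_br_b^2$, and let $\boldsymbol\sigma_i$ be the sum of the bond vectors leaving atom $i$. Let $T_1,T_2,T_3$ be the eigenvalues of $\sum_{b\in p}\mathbf r_b\mathbf r_b$. Define

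$$
\Delta=\frac1{\ell^2}\sum_i\frac{|\boldsymbol\sigma_i|^2}{m_i},\qquad
\tau=\frac1{15\ell^2}\sum_p\sum_{k<l}\frac{(T_k-T_l)^2}{T_k+T_l}.
$$

The number $\Delta$ measures how far atoms lie from the centroid of their neighbors. It is a mass-weighted relative of the bond-valence vector sum [14]. The number $\tau$ measures the anisotropy of the polyhedra. Equation (9) becomes

$$
mc^2(0,z)\ge\frac{\ell^2(1/3-d\tau)^2}{C/\ell^2+\left[\sqrt{\Delta\,(1+2(1-d)^2)/3}+d\sqrt{\tau/m_*}\right]^2/z^2}.
\tag{10}
$$

For uniform $\alpha$ and $\Delta=0$, the choice $d=0$ gives $mc^2\ge\alpha\ell^2/9$, however small $\beta$ is. This contrasts with Eq. (7), which vanishes with $\beta$. If also $\tau=0$, optimizing $d$ and using the affine ceiling gives

$$
\frac{\ell^2}{9}\left(\alpha+\frac{10\alpha\beta}{3\alpha+2\beta}\right)\le mc^2(0,z)\le\frac{\ell^2}{15}(3\alpha+2\beta).
$$

The two sides coincide at $\alpha=\beta$.

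Table I evaluates the bounds for the following representative parameters, whose origin is given in Methods:

- Two-fold O: $r=1.74$ Å, $2\vartheta=130^\circ$ and $\alpha=460$ N/m.
- Three-fold O: $r=1.88$ Å and $\alpha=300$ N/m.
- All bonds: $\beta=60$ N/m.

**Table I.** Bounds on $c$ in km/s. The ceilings are labeled by mean Ge coordination. The floor is for an octahedral network with the first-neighbor angles of rutile.

| $Q$ (nm⁻¹) | $\hbar z$ (meV) | Ceiling, 4 | Ceiling, 5 | Ceiling, 6 | Floor, 6 |
|---|---|---|---|---|---|
| → 0 | → 0 | 5.39 | 7.48 | 9.11 | – |
| → 0 | 30 | 6.02 | 7.72 | 9.11 | 7.2 |
| 5 | → 0 | 5.27 | 7.39 | 8.88 | – |
| 5 | 30 | 5.92 | 7.62 | 8.88 | 6.3 |
| 10 | → 0 | 4.85 | 7.06 | 8.23 | – |
| 10 | 30 | 5.59 | 7.30 | 8.23 | – |

At $\hbar z=30$ meV the tetrahedral and octahedral ranges are disjoint. This holds both at long wavelength and at 5 nm⁻¹, which lies inside the window of Ref. [3].

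At long wavelength the separation also tolerates considerable disorder. Every octahedral network with $\Delta$ and $\tau$ up to three times the rutile values has $c>6.1$ km/s. It is therefore faster than every tetrahedral network with the stated bridges.

## Discussion

Neither the density nor the ring statistics appears in the bounds. The affine long-wavelength velocities are 8.35 km/s for the tetrahedral network and 9.11 km/s for the octahedral one. The previously available ceiling thus changes by only 9% across the transition. Theorem 1 lowers the static tetrahedral ceiling to 5.39 km/s, to be compared with about 3.8 km/s measured at ambient pressure [15].

The difference between the polyamorphs lies in whether the oxygen can yield. A bent bridge relieves bond stretching by buckling. Three nearly coplanar bonds balance each other and transmit the tension. This is the atomic counterpart of the distinction between bending-dominated and stretching-dominated frameworks [16]. Accordingly, $\Delta$ is about 13 times larger for tetrahedra joined by 130° bridges than for rutile.

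The bounds account for the scale of the change seen by IXS. At $Q=10$ nm⁻¹, no tetrahedral network with these parameters has $\hbar Qc(Q,0)$ above 32 meV. The octahedral ceiling is 54 meV. Ref. [3] found the main spectral differences above 30 meV.

The bounds also give a reason for the knee in the pressure dependence. The ceiling rises with $y$ until the two-fold oxygens are exhausted. Beyond that point, no rearrangement of the octahedra can raise it, and only changes in bond lengths and force constants can.

Alternative explanations can now be tested quantitatively. Suppose a velocity $c(Q,0)=8$ km/s is measured at 5 nm⁻¹. With the parameters above, it requires a mean coordination above five. To reach it, a tetrahedral network would need all its force constants multiplied by at least 2.3. Alternatively, it would need a Ge···Ge spring of more than 160 N/m across every bridge. Stiffer Ge–O bonds alone cannot supply such a velocity at long wavelength, where Eq. (7) gives 6.6 km/s for $\alpha=\infty$. Closing the Ge–O–Ge angle lowers that limit further.

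In applications, $z$ should exceed the instrumental resolution, so that modes hidden under the elastic line have little effect on Eq. (2). The ceiling on $c^2$ is linear in $z^2$, so other values of $z$ follow from Table I.

The results have three limitations.

1. The theorems are exact for Eq. (1) and the extensions in Methods. Anharmonicity, initial stress and long-range Coulomb forces are not included. Non-bonded contacts would raise the ceiling.
2. The tabulated numbers are illustrative. A determination of coordination needs force constants and bridge angles at the working pressure. No spectra have been reanalyzed here.
3. The bounds do not predict the transition pressure, nor whether the knee is a true singularity.

## Conclusion

The connection between the THz dynamics of v-GeO₂ and its coordination, previously inferred from crystal analogues, has been derived for harmonic polyhedral networks of arbitrary topology. Two-fold oxygens impose a ceiling controlled by bending, and well-centered three-fold oxygens impose a floor controlled by stretching. For representative parameters the two ranges do not overlap. The spectral signature thereby becomes a quantitative lower bound on coordination. The same formulas apply to SiO₂ with the appropriate masses, geometry and force constants.

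## Methods

### Variational formula

Displacement fields depend on $\mathbf n$ and are Bloch fields of wave vector $Q\mathbf n$. Brackets denote the average over $\mathbf n$, which is also understood in $H$. Set

$$
(u,v)=\Big\langle\sum_im_i\mathbf u_i^*\cdot\mathbf v_i\Big\rangle,\qquad \mathbf u^0_i=\mathbf n\,e^{iQ\mathbf n\cdot\mathbf x_i},\qquad\|u^0\|^2=m.
$$

Write $H(u)+z^2\|u\|^2=(u,Lu)$. Equation (2) states that $(u^0,L^{-1}u^0)=m/(z^2+Q^2c^2)$. The Cauchy–Schwarz inequality gives $|(u^0,u)|^2\le(u^0,L^{-1}u^0)(u,Lu)$, with equality at $u=L^{-1}u^0$. Hence

$$
z^2+Q^2c^2=\min_u\frac{m\,[H(u)+z^2\|u\|^2]}{|(u^0,u)|^2},
\qquad
mQ^2c^2=\min_{v\perp u^0}\left[H(u^0+v)+z^2\|v\|^2\right].
\tag{11}
$$

Thus $c$ increases with $z$ and with $H$. Multiplying $H$ by $f\ge1$ multiplies $c^2$ by at most $f$.

Angular averages follow from

$$
\langle n_kn_l\cos(x\,\mathbf n\cdot\mathbf e)\rangle=\frac{j_1(x)}x\delta_{kl}-j_2(x)e_ke_l,\qquad \frac{j_1}x=\frac{j_0+j_2}3,
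\tag{12}
$$

for a unit vector $\mathbf e$. In particular, $\langle n_1^2\sin^2(xn_1)\rangle=A(x)$ and $\langle n_2^2\sin^2(xn_1)\rangle=B(x)$.

### Proof of Theorem 1

Setting $\mathbf t_p=0$ bounds $H$ from above by a sum over oxygens. Give all Ge atoms and all three-fold O atoms the displacement $u^0$. On a bond to a three-fold O, the energy is then $4\sin^2(Q\mathbf n\cdot\mathbf r_b/2)\,\mathbf n\cdot K_b\mathbf n$. Its average gives Eq. (4).

Now consider a two-fold O at $\mathbf x$. Put the origin midway between its Ge neighbors, which lie at $\pm\mathbf h$ and have bond tensors $K_\pm$. Let $\phi=Q\mathbf n\cdot\mathbf h$ and $\psi=Q\mathbf n\cdot\mathbf x$. The Ge displacements are $\mathbf ne^{\pm i\phi}$. Choose

$$
\mathbf u_{\rm O}=\mathbf n\cos\phi+i\,Y\mathbf n\sin\phi,\qquad Y=(K_++K_-)^{-1}(K_+-K_-).
$$

This choice minimizes the energy of the two bonds. They then act as springs in series, with tensor $k=(K_+^{-1}+K_-^{-1})^{-1}$. The energy, the squared amplitude and the real part of the overlap with $u^0$ are

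$$
\begin{aligned}
E_o&=4\langle\sin^2\!\phi\;\mathbf n\cdot k\mathbf n\rangle,\\
N_o&=\langle\cos^2\!\phi+\sin^2\!\phi\,|Y\mathbf n|^2\rangle,\\
V_o&=\langle\cos\phi\cos\psi+\sin\phi\sin\psi\;\mathbf n\cdot Y\mathbf n\rangle.
\end{aligned}
\tag{13}
$$

Summing gives $H(u)\le E$, $\|u\|^2=N$ and $\mathrm{Re}(u^0,u)=V$. The first form of Eq. (11) proves Eq. (5).

For equal bonds, take $\mathbf h=r\sin\vartheta\,\mathbf e_1$ and $\mathbf x=r\cos\vartheta\,\mathbf e_2$. The bond directions are $\mp\sin\vartheta\,\mathbf e_1+\cos\vartheta\,\mathbf e_2$. Direct substitution gives

$$
k=\mathrm{diag}(k_1,k_2,k_3),\qquad Y\mathbf e_1=-Y_1\mathbf e_2,\qquad Y\mathbf e_2=-Y_2\mathbf e_1,\qquad Y\mathbf e_3=0.
$$

The phases $\psi\pm\phi$ are $Qr$ times the projections of $\mathbf n$ on the two bonds. By Eq. (12), therefore,

$$
\langle\cos\phi\cos\psi\rangle=j_0(Qr),\qquad\langle n_1n_2\sin\phi\sin\psi\rangle=\sin\vartheta\cos\vartheta\,j_2(Qr).
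$$

This gives Eq. (3).

For Eq. (6), use $A\simeq x^2/5$, $B\simeq x^2/15$, $j_0\simeq1-x^2/6$ and $j_2\simeq x^2/15$, together with

$$
\frac{mN}{V^2}-1=\frac{m_{\rm O}}m\sum_o(N_o-2V_o+1)+O(Q^4).\qquad∎
$$

### Proof of Theorem 2

For fields on bonds, write $[F,G]=\langle\sum_b\mathbf F_b^*\cdot\mathbf G_b\rangle$, with norm $|F|$. Let $P$ be the orthogonal projector onto the rotation fields $\mathbf t_p\times\mathbf r_b$. With $\mathbf X_p$ the Ge position and $\nu=1-d$, take the trial forces

$$
\mathbf F_b=S\mathbf r_b\,e^{iQ\mathbf n\cdot(\mathbf X_p+\lambda\mathbf r_b)},\qquad S=\nu+d\,\mathbf{nn}.
$$

*Compliance.* The field $(1-P)F$ does no work on rotations. The Cauchy–Schwarz inequality, applied with the minimizing $\mathbf t_p$ of Eq. (1), gives

$$
\big|[(1-P)F,\delta(u)]\big|^2\le[(1-P)F,K^{-1}(1-P)F]\;H(u).
$$

Rotation fields are perpendicular to the bonds, and on such fields $K^{-1}=1/\beta$. The first factor on the right therefore equals $[F,K^{-1}F]-|PF|^2/\beta$.

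Put $x=\mathbf n\cdot\hat{\mathbf r}_b$. The axial part of $S\hat{\mathbf r}_b$ is $\nu+dx^2$, and its squared transverse part is $d^2x^2(1-x^2)$. Averaging gives $[F,K^{-1}F]=C$, so

$$
\big|[(1-P)F,\delta(u)]\big|\le\sqrt{C\,H(u)}.
\tag{14}
$$

*Work on the plane wave.* Since $S\mathbf n=\mathbf n$ and $\langle xe^{iqx}\rangle=ij_1(q)$, one has $[F,\delta(u^0)]=iW$.

*Force imbalance.* Let $\mathbf r_{ib}$ be the bond vectors leaving atom $i$. Put $\lambda_i=\lambda$ for Ge and $\lambda_i=1-\lambda$ for O. Collecting terms by atom gives $[F,\delta(v)]=(g,v)$, where

$$
m_i\mathbf g_i=-e^{iQ\mathbf n\cdot\mathbf x_i}\sum_{b\ni i}S\mathbf r_{ib}\,e^{i\lambda_iQ\mathbf n\cdot\mathbf r_{ib}}.
$$

For $v\perp u^0$ it follows that $|[F,\delta(v)]|\le\sqrt R\,\|v\|$, with $R=\|g\|^2-W^2/m$. Using $S^2=\nu^2+(1-\nu^2)\mathbf{nn}$ and Eq. (12),

$$
\begin{aligned}
R&=\sum_i\frac{G_i}{m_i}-\frac{W^2}m,\\
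G_i&=\sum_{b,b'\ni i}\Big\{\Big[\nu^2j_0(s)+(1-\nu^2)\frac{j_1(s)}s\Big]\mathbf r_{ib}\cdot\mathbf r_{ib'}-(1-\nu^2)j_2(s)(\mathbf r_{ib}\cdot\mathbf e)(\mathbf r_{ib'}\cdot\mathbf e)\Big\}.
\end{aligned}
\tag{15}
$$

Here $s\,\mathbf e=\lambda_iQ(\mathbf r_{ib}-\mathbf r_{ib'})$, with $\mathbf e$ a unit vector.

*Torque imbalance.* Define $\rho_1=|PF|$ and $\rho_2=|P\delta(u^0)|$. For any bond field $G$,

$$
|PG|^2=\sum_p\langle\mathbf M_p^*\cdot J_p^{-1}\mathbf M_p\rangle,\qquad
\mathbf M_p=\sum_{b\in p}\mathbf r_b\times\mathbf G_b,\qquad
J_p=\sum_{b\in p}(r_b^2-\mathbf r_b\mathbf r_b).
\tag{16}
$$

Each bond satisfies

$$
|\mathbf v_{\rm O}-\mathbf v_{\rm Ge}|^2\le\frac1{m_*}\left(\frac{m_{\rm O}}3|\mathbf v_{\rm O}|^2+\frac{m_{\rm Ge}}6|\mathbf v_{\rm Ge}|^2\right).
$$

The coordinations are at most three and six, so $|\delta(v)|\le\|v\|/\sqrt{m_*}$.

*Final step.* For $v\perp u^0$,

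$$
iW=[(1-P)F,\delta(u^0+v)]+[PF,P\delta(u^0)]-[F,\delta(v)]+[PF,\delta(v)].
$$

The estimates above give

$$
W-\rho_1\rho_2\le\sqrt{C\,H(u^0+v)}+\left(\sqrt R+\rho_1/\sqrt{m_*}\right)\|v\|.
$$

One more use of Cauchy–Schwarz, followed by the second form of Eq. (11), proves Eq. (9).

As $Q\to0$, one has $W/Q\to\ell^2/3$ and $R\to\ell^2\Delta(1+2\nu^2)/3$. In the principal axes of a polyhedron, the field $\mathbf n(\mathbf n\cdot\mathbf r_b)$ has torque component $(T_1-T_2)n_1n_2$ along axis 3, while $J_{33}=T_1+T_2$. The other components follow cyclically. Since $\langle n_1^2n_2^2\rangle=1/15$, one obtains $\rho_1^2\to d^2\tau\ell^2$ and $\rho_2^2/Q^2\to\tau\ell^2$. This gives Eq. (10). ∎

### Other force fields and x-ray weights

An O–Ge–O bending energy is a quadratic form in the transverse bond displacements that vanishes on rotations. Let $\beta_-$ and $\beta_+$ bound its remaining eigenvalues. By monotonicity in Eq. (11), the ceiling holds with $\beta_+$ and the floor with $\beta_-$.

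Any further non-negative energy leaves the floor valid. It adds to $E$ its value on the trial field. For example, a Ge···Ge spring $\kappa$ across a bridge replaces $k_1$ by $k_1+\kappa$.

For x-ray form factors $f_i$, replace $\mathbf u_i^0$ in Eq. (11) by $a_i\mathbf u_i^0$, where $a_i\propto f_i/m_i$ and $\sum_im_ia_i^2=m$. The same trial fields then give both theorems, with three changes:

- $V=a_{\rm Ge}m_{\rm Ge}+a_{\rm O}m_{\rm O}\sum_oV_o$.
- The two terms of $W$ acquire the factors $a_{\rm Ge}$ and $a_{\rm O}$, respectively.
- $\rho_2$ is formed from the weighted wave.

With $f_{\rm Ge}:f_{\rm O}=32:8$, the tetrahedral ceiling and octahedral floor at 5 nm⁻¹ and 30 meV become 6.04 and 6.3 km/s.

### Evaluation of the bounds

All numbers follow by direct substitution in the formulas above. The masses are $m_{\rm Ge}=72.63$ u and $m_{\rm O}=16.00$ u. At 30 meV, $(1\,{\rm u})z^2=3.450$ N/m. Bond lengths and angles are rounded structural values [17].

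The force constants are estimated as follows.

- The value $\alpha=460$ N/m places the band edge $\omega^2=\alpha(1+\cos2\vartheta)/m_{\rm O}$ [4] near the 419 cm⁻¹ Raman line [18].
- The value $\alpha=300$ N/m gives an affine bulk modulus of 255 GPa at the density of rutile-type GeO₂, close to the measured one [19].
- The value $\beta=60$ N/m places $\hbar\sqrt{2\beta/m_{\rm O}}$ at 44 meV, near the top of the lower band of the quartz-type crystal [3].

For the ceiling, $(k_1,k_2,k_3)=(105.0,35.5,30.0)$ N/m and $(Y_1,Y_2)=(1.166,0.394)$. The remaining inputs are:

| $Q$ (nm⁻¹) | $E$ at $y=0$ (N/m) | $N$ at $y=0$ (u) | $V$ at $y=0$ (u) | $E$ at $y=1$ (N/m) |
|---|---|---|---|---|
| 5 | 109.8 | 103.62 | 99.83 | 342.8 |
| 10 | 286.9 | 100.83 | 87.67 | 1177.6 |

At $y=1$, $N=V=m$. All three quantities are linear in $y$.

For the floor, the reference geometry has equal bonds and planar oxygens with angles of 100°, 130° and 130°. The octahedra are centrosymmetric, with equatorial angles of 80° and 100° and a perpendicular apical axis. Then $\Delta=1.70\times10^{-3}$ u⁻¹ and $\tau=2.02\times10^{-3}$. The choice $d=1/2$ gives $C/\ell^2=2.111\times10^{-3}$ m/N. Equation (10) yields 7.21 km/s, or 6.12 km/s when $\Delta$ and $\tau$ are both tripled.

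At 5 nm⁻¹, take $\lambda=0.7$ and put $q=Qr=0.94$. Then

$$
\frac W{Q\ell^2}=0.3226,\qquad G_{\rm Ge}=1.605\,r^2,\qquad G_{\rm O}=0.1423\,r^2,\qquad \frac R{\ell^2}=1.374\times10^{-3}\ {\rm u}^{-1}.
$$

In a centrosymmetric polyhedron, the sine part of $F$ and the cosine part of $\delta(u^0)$ exert no torque. The bounds $|1-\cos s|\le s^2/2$ and $|s-\sin s|\le|s|^3/6$, together with $\langle x^6(1-x^2)\rangle=2/63$, then give

$$
\frac{\rho_1}{\ell}\le d\left(\sqrt\tau+\frac{\lambda^2q^2}2\sqrt{\frac2{63}}\right)<0.0418,\qquad
\frac{\rho_2}{Q\ell}\le\sqrt\tau+\frac{q^2}6\sqrt{\frac2{63}}<0.0712.
$$

Equation (9) yields $c>6.3$ km/s.
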